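\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\np}{\medskip\noindent}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\inf}{\mathrm{inf}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}
\title{Decompositions into Inversion Sets: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
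\subjclass[2020]{Primary 17B22; Secondary 20F55.}

\begin{abstract}
We give a short proof of the theorem of Dimitrov, Gigliotti, Ossip, Paquette,
and Wehlau which describes recursively the decompositions
\[ R^+ = \Phi_1 \sqcup \Phi_2 \sqcup \dots \sqcup \Phi_k \]
of the positive roots of a quotient root system $R$ into inversion sets. The
original proof develops an order and a partial addition on the components of a
graph attached to an inversion set. We replace this theory by the choice of a
maximal root and one inner product inequality. The argument is self-contained,
independent of type, and uses no induction on the rank.

\np
Keywords: Root system, Quotient root system, Inversion set, Inflation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\np
Let $\Delta^+$ be the set of positive roots of a root system $\Delta$. An element
$w$ of the Weyl group is determined by its inversion set $\Phi(w)$, the set of
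positive roots which $w$ makes negative. The decompositions
\begin{equation} \label{eq:intro}
\Delta^+ = \Phi(w_1) \sqcup \Phi(w_2) \sqcup \dots \sqcup \Phi(w_k)
\end{equation}
govern the Belkale--Kumar product on the full flag variety and the minimal
regular faces of the Littlewood--Richardson cone, see \cite{BK} and \cite{FR}.

\np
In types $\mathbb{A}$, $\mathbb{B}$, and $\mathbb{C}$ these decompositions were
determined in \cite{DDMRWW} by means of permutations. Dimitrov, Gigliotti, Ossip,
Paquette, and Wehlau \cite{DGOPW} treated all types at once by passing to quotient
root systems (QRSs). Their main result, \cite[Theorem 9.1]{DGOPW}, says the
following. In a decomposition of the positive roots of an irreducible QRS, the
part containing the highest root has a canonical form, which singles out a proper
subset $I$ of the simple roots. The roots outside the span of $I$ are then shared
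between this part and at most one other, according to their classes modulo $I$.
Related problems for Coxeter groups are studied in \cite{HP}, and decompositions
with one simple root in each part are described for all finite Coxeter groups in
\cite{GO}.

\np
The only earlier proof of the general theorem that we know of is the one in
\cite{DGOPW}, which draws on Sections 3--7 of that paper. It attaches a graph to
an inversion set, orders the components of this graph, defines a partial addition
on them, and studies the components which are simple for this addition. That
structure has an interest of its own. Our purpose is to show that the theorem,
restated as Theorem~\ref{thm:main} below, can be proved in full generality
without it.

\np
The argument runs as follows. Let $\Phi_1$ contain the highest root. Take a
maximal positive root $\beta$ lying neither in $\Phi_1$ nor in the span of $I$,
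say $\beta \in \Phi_2$, and a simple root $\theta$ such that $\beta+\theta$ is a
root. Let $K$ be the union of $I$ and the supports of $\Phi_3, \dots, \Phi_k$.
We show that $\Phi_1$ is inflated from $K$ and that $\theta \notin K$. The
definition of the canonical form then forces $K = I$, which is the theorem.

\np
The first of these two steps, Proposition~\ref{prop:support}, adapts the path
arguments of \cite[Propositions 3.5, 3.10, 4.9, and 7.2]{DGOPW}. In type
$\mathbb{A}$ a decomposition \eqref{eq:intro} is an edge colouring of a complete
graph with no three-coloured triangle. There the theorem is a relative of
Gallai's partition theorem, \cite{Ga} and \cite{GS}, and the first step
corresponds to the familiar fact that all edges between two components of a
colour class have the same colour. The second step rests on
Proposition~\ref{prop:key}, which is the new ingredient. Its use of a shortest sum
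of roots was suggested by the reduced paths and the two-out-of-three rule of
\cite[Section 3]{DGOPW}. Its statement is similar in spirit to
\cite[Theorem 2]{FR}, whose current proof relies on \cite{DGOPW}. We use none of
these results: apart from textbook properties of root systems, everything needed
for Theorem~\ref{thm:main} is proved below.

\np
The paper is arranged as follows. Section~\ref{sec:prelim} fixes the notation
for QRSs and inversion sets. Section~\ref{sec:inflations} recalls inflations and
carries out the first step, and Section~\ref{sec:key} supplies the second. In
Section~\ref{sec:main} we prove the theorem, write out the resulting recursion,
and deduce that primitive inversion sets are irreducible.

\section{Preliminaries} \label{sec:prelim}

\subsection{Quotient root systems}
We follow the terminology of \cite{DGOPW}. Root systems are finite and
crystallographic, and \emph{the zero vector is counted as a root}. Let $\Delta$
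be a root system, let $\Sigma_0$ be a subset of a base of $\Delta$, and let $p$ be
the orthogonal projection onto $E := \Sigma_0^\perp$. The set $R := p(\Delta)$ is
a \emph{quotient root system}, and its elements are again called roots. The choice
$\Sigma_0 = \emptyset$ gives $R = \Delta$.

\np
Throughout, $R$ is a QRS with a fixed \emph{base} $S \subseteq R$. Thus $S$ is a
basis of $E$ in which the coordinates of each root are integers, either all
non-negative or all non-positive. For $A \subseteq E$, let $\ZZ A$ denote the
subgroup generated by $A$. For $x, y \in \ZZ S$ we write $x \leq y$ if $y-x$ has
non-negative coordinates, and we set $R^+ := \{\alpha \in R \mid \alpha > 0\}$.
The \emph{support} of a root is the set of elements of $S$ occurring in it, and
the support of a set of roots is the union of the supports of its members.

\np
A nonzero QRS is \emph{irreducible} if it is not the union of two nonzero
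orthogonal QRSs. An irreducible QRS has a \emph{highest root} $\tau$, which
satisfies $\alpha \leq \tau$ for all $\alpha \in R$. Irreducibility enters our
argument only through $\tau$.

\np
For $I \subseteq S$, let $\pi_I$ be the orthogonal projection of $E$ along
$\Span I$. The subsystem $R_I := R \cap \ZZ I$ is a QRS with base $I$, and the
quotient $R/I := \pi_I(R)$ is a QRS with base $S/I := \pi_I(S \setminus I)$. In
these bases $\pi_I$ deletes the coordinates indexed by $I$. By an
\emph{$I$-fibre} we mean the set of roots of $R$ lying over one element of
$(R/I)^+$. Hence the $I$-fibres are the sets $R \cap (\alpha + \ZZ I)$ with
$\alpha \in R^+ \setminus R_I$, and they partition $R^+ \setminus R_I$.

\np
The property of QRSs on which everything rests is Corollary~\ref{cor:kostant}. It
is due to Kostant, \cite[Theorem 2.3]{K}. For completeness we derive it by a
standard averaging argument.

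\begin{lemma} \label{lem:average}
Let $U$ be a subspace spanned by roots of $\Delta$ and let $q$ be the orthogonal
projection onto $U^\perp$. If $x, y \in q(\Delta)$ and $\ip{x}{y} < 0$, then $x$
and $y$ have preimages $\alpha, \beta \in \Delta$ with $\alpha + \beta \in \Delta$.
\end{lemma}

\begin{proof}
Choose preimages $\alpha, \beta_0 \in \Delta$ of $x, y$. The reflections in the
nonzero roots of $U$ generate a finite group $G$ with fixed space $U^\perp$, and
$q \circ g = q$ for $g \in G$. The average of the roots $g\beta_0$, $g \in G$, is
fixed by $G$ and projects to $y$, so it equals $y$. Since
$\ip{\alpha}{y} = \ip{x}{y} < 0$, some $\beta = g\beta_0$ satisfies
$\ip{\alpha}{\beta} < 0$. In a root system the sum of two such roots is a root,
possibly zero, see \cite[Lemma 9.4]{H}.
\end{proof}

\np
Taking $U = \Span \Sigma_0$ and using $R = -R$, we obtain the following.

\begin{corollary} \label{cor:kostant}
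For $\alpha, \beta \in R$, the inequality $\ip{\alpha}{\beta} < 0$ implies
$\alpha + \beta \in R$, and the inequality $\ip{\alpha}{\beta} > 0$ implies
$\alpha - \beta \in R$. \qed
\end{corollary}

\subsection{Inversion sets}
A set $\Phi \subseteq R^+$ is \emph{closed} if $(\Phi + \Phi) \cap R \subseteq \Phi$.
It is an \emph{inversion set} if both $\Phi$ and $\Phi^c := R^+ \setminus \Phi$ are
closed. A \emph{decomposition} of $R^+$ is a partition of $R^+$ into inversion
sets, where we allow empty parts. Directly from the definition, a partition of
$R^+$ is a decomposition if and only if it obeys the rule
\begin{equation} \label{eq:rule}
\begin{gathered}
\text{if } \alpha,\ \beta,\ \alpha+\beta \in R^+, \text{ then the part containing } \alpha+\beta \\
\text{also contains } \alpha \text{ or } \beta .
\end{gathered}
\end{equation}
In particular, merging some parts of a decomposition gives a decomposition.

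\section{Paths and inflations} \label{sec:inflations}

\subsection{Paths}
Given $A \subseteq R$, a \emph{path with steps in $A$} is a sequence of roots
$\alpha_0, \dots, \alpha_m$, $m \geq 0$, with $\alpha_j - \alpha_{j-1} \in A$ for
$1 \leq j \leq m$.

\begin{lemma} \label{lem:path}
Let $\alpha, \alpha' \in R$ and $A \subseteq R$. If $\alpha' - \alpha$ is a sum of
elements of $A$, with repetitions allowed, then there is a path from $\alpha$ to
$\alpha'$ with steps in $A$.
\end{lemma}

\begin{proof}
We induct on the number of summands, and may assume that $\alpha \neq \alpha'$.
Then $\ip{\alpha' - \alpha}{\kappa} > 0$ for one of the summands $\kappa$, so
$\ip{\alpha'}{\kappa} > 0$ or $\ip{\alpha}{\kappa} < 0$. By
Corollary~\ref{cor:kostant}, $\alpha' - \kappa$ or $\alpha + \kappa$ is a root.
Apply the induction hypothesis to $(\alpha, \alpha' - \kappa)$ or to
$(\alpha + \kappa, \alpha')$.
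\end{proof}

\subsection{Inflation and the canonical form}
The following notions come from \cite[Section 4]{DGOPW}.

\begin{definition}
For $I \subseteq S$, $\Psi \subseteq (R/I)^+$, and $X \subseteq R_I^+$, put
\[ \inf_I^S(\Psi, X) := \{\alpha \in R^+ \mid \pi_I(\alpha) \in \Psi\} \cup X . \]
Let $\Phi \subseteq R^+$.
\begin{enumerate}
\item[(i)] $\Phi$ is \emph{inflated from $I$} if it has the form
$\inf_I^S(\Psi, X)$, that is, if $\Phi \setminus R_I$ is a union of $I$-fibres.
\item[(ii)] $\Phi$ is \emph{primitive} if $\Phi \neq \emptyset, R^+$ and $\Phi$ is
inflated only from $\emptyset$ and from $S$.
\item[(iii)] For $R$ irreducible, an expression $\Phi = \inf_I^S(\Psi, X)$ with
$I \subsetneq S$ is \emph{canonical} if either $\Psi$ is primitive, or
$\Psi \in \{\emptyset, (R/I)^+\}$ and $I$ is minimal subject to this.
\end{enumerate}
\end{definition}

\begin{remark} \label{rem:canonical}
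Let $\Phi = \inf_I^S(\Psi, X)$, let $I \subseteq K \subseteq S$, and put
$K/I := \pi_I(K \setminus I)$. The $K$-fibres of $R$ are the preimages under
$\pi_I$ of the $K/I$-fibres of $R/I$. Therefore
\begin{equation} \label{eq:transitive}
\Phi \text{ is inflated from } K \iff \Psi \text{ is inflated from } K/I .
\end{equation}
This shows that a canonical expression exists. Indeed, if $I$ is maximal among the
proper subsets of $S$ from which $\Phi$ is inflated, then $\Psi$ is primitive,
empty, or equal to $(R/I)^+$. In the last two cases we shrink $I$ to $\supp \Phi$
or $\supp \Phi^c$ respectively. The canonical expression is also unique,
\cite[Theorem 4.12]{DGOPW}, but we shall not need this.
\end{remark}

\subsection{Inflating from the support of a part}

\begin{proposition} \label{prop:support}
Let $R^+ = \Phi_1 \sqcup \Phi_2 \sqcup \Gamma$ be a decomposition. If $\Phi_1$ is
inflated from $I$, then it is inflated from $K := I \cup \supp \Gamma$.
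\end{proposition}

\begin{proof}
Put $L := \ZZ(I \cup \Gamma)$, so that $R^+ \setminus L \subseteq \Phi_1 \cup \Phi_2$.
We claim that, for $j = 1, 2$,
\begin{equation} \label{eq:coset}
\alpha \in \Phi_j \setminus L \ \text{ and } \ \alpha' \in R \cap (\alpha + L)
\quad \Longrightarrow \quad \alpha' \in \Phi_j .
\end{equation}
By Lemma~\ref{lem:path} it suffices to consider a single step
$\alpha' = \alpha \pm \kappa$ with $\kappa \in I \cup \Gamma$. Since
$\alpha' \notin L$, we have $\alpha' \neq 0$ and $\pm\alpha' \notin \Gamma$.

\np
If $\kappa \in I$, then $\alpha$ and $\alpha'$ lie in one $I$-fibre. So either both
are in $\Phi_1$ or neither is, and in the latter case both are in $\Phi_2$. If
$\kappa \in \Gamma$, then $\alpha'$ is positive, since otherwise
$\kappa = \alpha + (-\alpha')$ would violate \eqref{eq:rule}. The larger of
$\alpha, \alpha'$ is the sum of the smaller one and $\kappa$, and it is not in
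$\Gamma$. By \eqref{eq:rule} the two lie in the same part. This proves
\eqref{eq:coset}.

\np
Next we show that $\supp \gamma \subseteq L$ for every $\gamma \in R^+ \cap L$, by
induction on the sum of the coordinates of $\gamma$. This is clear for
$\gamma \in S$. Otherwise a path from $0$ to $\gamma$ with steps in $S$ gives
$\gamma = \alpha + \theta$ with $\alpha \in R^+$ and $\theta \in S$. The coset
$\alpha + L$ contains the negative root $-\theta$, so \eqref{eq:coset} forces
$\alpha \in L$. Then $\theta \in L$ too, and the induction hypothesis applies to
$\alpha$.

\np
It follows that $L = \ZZ K$. Now \eqref{eq:coset} for $j = 1$ says that
$\Phi_1 \setminus R_K$ is a union of $K$-fibres.
\end{proof}

\section{Roots below a sum of two roots} \label{sec:key}

\np
In this section we fix a decomposition $R^+ = \Phi_1 \sqcup \Phi_2 \sqcup \Gamma$
and set
\[ T := \{\delta \in R^+ \mid \text{every root } \alpha \geq \delta
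   \text{ belongs to } \Phi_1\} . \]
We show that no element of $T$ lies below the sum of a root of $\Phi_2$ and a root
of $\Gamma$. The reason is already visible in a small case.

\begin{example}
In type $\mathbb{A}_3$, suppose that $\delta = \theta_1 + \theta_2 + \theta_3 \in \Phi_1$,
$\beta = \theta_1 + \theta_2 \in \Phi_2$, and $\gamma = \theta_2 + \theta_3 \in \Gamma$.
Applying \eqref{eq:rule} to $\delta$ gives $\theta_1, \theta_3 \in \Phi_1$. Applying
it to $\beta$ and to $\gamma$ then puts the root $\beta + \gamma - \delta = \theta_2$
in both $\Phi_2$ and $\Gamma$, which is impossible.
\end{example}

\np
The proof below shows that a minimal counterexample always leads to this
contradiction.

\begin{proposition} \label{prop:key}
There are no $\delta \in T$, $\beta \in \Phi_2$, and $\gamma \in \Gamma$ with
$\delta \leq \beta + \gamma$.
\end{proposition}

\begin{proof}
Suppose otherwise. Then there is an equation
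\begin{equation} \label{eq:minimal}
\beta + \gamma = \delta + \nu_1 + \dots + \nu_n
\end{equation}
with $\beta \in \Phi_2$, $\gamma \in \Gamma$, $\delta \in T$, and $\nu_i \in R^+$.
Among all such equations, with $\beta, \gamma, \delta$ allowed to vary, choose one
with $n \geq 0$ least. By the definition of $T$, neither $\beta \geq \delta$ nor
$\gamma \geq \delta$. We make three observations.
\begin{enumerate}
\item[(i)] \emph{$\beta + \gamma$ is not a root. In particular $n \geq 1$.}
Otherwise $\beta + \gamma \geq \delta$ would lie in $\Phi_1$, contrary to
\eqref{eq:rule}.
\item[(ii)] \emph{None of the sums $\delta + \nu_i$ and $\nu_i + \nu_j$, $i \neq j$,
is a root.} Otherwise we could shorten \eqref{eq:minimal} by merging the two
terms, since a root above $\delta$ is again in $T$.
\item[(iii)] \emph{If $\beta - \nu_i \in R$, then $\nu_i \in \Phi_2$. If
$\gamma - \nu_i \in R$, then $\nu_i \in \Gamma$.} Indeed,
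$(\beta - \nu_i) + \gamma \geq \delta$ while $\gamma \not\geq \delta$, so the root
$\beta - \nu_i$ is positive. It is not in $\Phi_2$ by the minimality of $n$, so
$\nu_i \in \Phi_2$ by \eqref{eq:rule}. The same argument applies to $\gamma$.
\end{enumerate}

\np
Let $b$ be the sum of those $\nu_i$ which lie in $\Phi_2$ and let $c$ be the sum of
the remaining $\nu_i$, so that $\beta + \gamma = \delta + b + c$. By
Corollary~\ref{cor:kostant}, observations (i) and (ii) give
\[ \ip{\beta}{\gamma} \geq 0, \qquad \ip{\delta}{b} \geq 0, \qquad
   \ip{\delta}{c} \geq 0, \qquad \ip{b}{c} \geq 0, \]
and observation (iii) gives
\[ \ip{\beta}{c} \leq 0, \qquad \ip{\gamma}{b} \leq 0 . \]
The vector $\beta - b = \delta - \gamma + c$ is nonzero because
$\gamma \not\geq \delta$. Hence
\begin{align*}
0 &< \ip{\beta - b}{\delta - \gamma + c} \\
  &= \ip{\beta}{\delta - \gamma} + \ip{\beta}{c} + \ip{\gamma}{b}
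     - \ip{\delta}{b} - \ip{b}{c} \\
  &\leq \ip{\beta}{\delta - \gamma} \ \leq \ \ip{\beta}{\delta} .
\end{align*}
Exchanging $(\beta, b)$ with $(\gamma, c)$ in this computation gives
$\ip{\gamma}{\delta} > 0$ as well.

\np
By Corollary~\ref{cor:kostant}, $\delta - \beta$ and $\delta - \gamma$ are roots.
Since $\ip{\beta}{\delta - \gamma} > 0$, so is
$\beta - (\delta - \gamma) = \nu_1 + \dots + \nu_n$. The minimality of $n$ now
yields $n = 1$. But then $\beta - \nu_1 = \delta - \gamma$ and
$\gamma - \nu_1 = \delta - \beta$ are both roots, and (iii) gives
$\nu_1 \in \Phi_2 \cap \Gamma = \emptyset$, a contradiction.
\end{proof}

\section{Decomposing the positive roots} \label{sec:main}

\subsection{The main theorem}
We can now prove \cite[Theorem 9.1]{DGOPW}. As empty parts are allowed, there is no
loss in assuming $k \geq 2$.

\begin{theorem} \label{thm:main}
Let $R^+ = \Phi_1 \sqcup \dots \sqcup \Phi_k$ be a decomposition of the positive
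roots of an irreducible QRS, with the highest root $\tau$ in $\Phi_1$. Let
$\Phi_1 = \inf_I^S(\Psi, X_1)$ be a canonical expression. Then
$\Phi_2, \dots, \Phi_k$ can be renumbered so that
\[ \Phi_2 = \inf_I^S(\Psi^c, X_2) \qquad \text{and} \qquad
   \Phi_i = \inf_I^S(\emptyset, X_i) \quad \text{for } i > 2, \]
where $X_i = \Phi_i \cap R_I$ and $\Psi^c = (R/I)^+ \setminus \Psi$.
\end{theorem}

\begin{proof}
It suffices to renumber so that $\Gamma := \Phi_3 \sqcup \dots \sqcup \Phi_k$ is
contained in $R_I$, for then $\Phi_2 \setminus R_I = \Phi_1^c \setminus R_I$ is the
preimage of $\Psi^c$. If $\Psi = (R/I)^+$, any numbering will do. The case
$\Psi = \emptyset$ does not occur, because $\supp \tau = S \neq I$. So we assume
that $\Psi$ is primitive.

\np
The set $\Phi_1^c \setminus R_I$ is then non-empty. Choose a maximal element $\beta$
of it and renumber so that $\beta \in \Phi_2$. Since $\beta < \tau$,
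Lemma~\ref{lem:path} provides $\theta \in S$ such that $\delta := \beta + \theta$ is
a root. Every root $\alpha \geq \delta$ lies outside $R_I$, and hence belongs to
$\Phi_1$ by the maximality of $\beta$. In other words, $\delta \in T$ for the
decomposition $R^+ = \Phi_1 \sqcup \Phi_2 \sqcup \Gamma$.

\np
We have $\theta \notin I$, since $\beta \notin \Phi_1$ and $\delta \in \Phi_1$ cannot
lie in one $I$-fibre. We also have $\theta \notin \supp \Gamma$, since
$\theta \leq \gamma \in \Gamma$ would give $\delta \leq \beta + \gamma$, contrary to
Proposition~\ref{prop:key}. Thus $K := I \cup \supp \Gamma$ is a proper subset of
$S$. By Proposition~\ref{prop:support} and \eqref{eq:transitive}, $\Psi$ is inflated
from the proper subset $K/I$ of $S/I$. As $\Psi$ is primitive, $K = I$. Therefore
$\Gamma \subseteq R_I$.
\end{proof}

\subsection{Two consequences}
First we write out the recursion which the theorem provides.

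\begin{corollary} \label{cor:recursion}
Let $R$ be irreducible and $k \geq 2$. Up to the order of the parts, the
decompositions of $R^+$ into $k$ parts are exactly the partitions
\begin{equation} \label{eq:recursion}
R^+ = \inf_I^S(\Psi, X_1) \sqcup \inf_I^S(\Psi^c, X_2) \sqcup X_3 \sqcup \dots \sqcup X_k ,
\end{equation}
where $I \subsetneq S$, the set $\Psi$ is either $(R/I)^+$ or a primitive inversion
set of $R/I$, and $R_I^+ = X_1 \sqcup \dots \sqcup X_k$ is a decomposition.
\end{corollary}

\begin{proof}
By Remark~\ref{rem:canonical} and Theorem~\ref{thm:main}, every decomposition has
the shape \eqref{eq:recursion} with $\Psi$ primitive or equal to $(R/I)^+$. The
partition of $R_I^+$ inherits \eqref{eq:rule}. So does the partition
$(R/I)^+ = \Psi \sqcup \Psi^c$, because every relation $x + y = z$ in $(R/I)^+$ lifts
to $R^+$. To see this, note that $x, y, -z$ are nonzero and sum to zero, so two of
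them have negative inner product. Apply Lemma~\ref{lem:average} to
$U = p^{-1}(\Span I)$, which is spanned by $\Sigma_0$ and by roots of $\Delta$ lying
over $I$, and for which $q = \pi_I \circ p$. It gives preimages of $x, y, -z$ in
$\Delta$ with sum zero, and their images under $p$ provide the lift.

\np
Conversely, we verify \eqref{eq:rule} for \eqref{eq:recursion}. Let
$\alpha, \beta, \alpha + \beta \in R^+$. If both $\alpha$ and $\beta$ lie in $R_I$, use
the rule for $X_1 \sqcup \dots \sqcup X_k$. If neither does, use the rule for
$\Psi \sqcup \Psi^c$. If exactly one does, then the other lies in the $I$-fibre of
$\alpha + \beta$, and hence in the same part.
\end{proof}

\begin{remark}
The system $R_I$ has smaller rank than $R$ but may be reducible. Positive roots from
different irreducible factors never add up to a root, so \eqref{eq:rule} is a
condition on each factor separately, and the recursion continues factor by factor.
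It also describes the partitions of an arbitrary inversion set $\Phi$ into inversion
sets, since these correspond to the decompositions of $R^+$ having $\Phi^c$ as a part.
\end{remark}

\np
In \cite{DGOPW} the irreducibility of primitive inversion sets is a step towards the
main theorem. Here it follows from that theorem.

\begin{corollary}
Let $R$ be irreducible. A primitive inversion set $\Phi \subseteq R^+$ is not the
disjoint union of two non-empty inversion sets.
\end{corollary}

\begin{proof}
Let $\Phi = \Phi' \sqcup \Phi''$ with $\Phi', \Phi''$ inversion sets. By
Theorem~\ref{thm:main}, the three parts of $R^+ = \Phi^c \sqcup \Phi' \sqcup \Phi''$
are inflated from a common $I \subsetneq S$, and one of them is contained in $R_I$.
The set $\Phi^c$ is primitive along with $\Phi$, so $I = \emptyset$. Hence one of the
three parts is empty, and it is not $\Phi^c$.
\end{proof}

\end{document}
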